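# Stability of the Chebyshev Penalty Method for Pseudospectral Evolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudospectral codes for numerical relativity often join Chebyshev patches with a penalty derived for Legendre patches. We analyze the Chebyshev scheme itself, on periodic lattices of patches. At every sufficiently large polynomial degree $N$ it has growing modes, whatever the penalty parameter. We compute their growth rate. For speed $a$ and patch width $h$ it is asymptotic to $a/(\pi Nh)$ with the Legendre parameter $N(N+1)/2$, and to $a/(\pi N^3h)$ with the parameter $N^2$. We then construct an energy for the unmodified scheme that applies to every constant coefficient symmetric hyperbolic system in any dimension, including the frozen coefficient generalized harmonic system. This proves algebraic stability and spectral convergence as $N$ increases, without a filter.

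## I. Introduction

Multidomain pseudospectral methods are a standard tool for evolving the first order generalized harmonic (GHG) system [2]. Hilditch, Weyhausen and Brügmann [1] built the `bamps` code on this approach in order to study the collapse of gravitational waves. Neighboring patches communicate through penalties on the incoming characteristic variables. Following Taylor, Kidder and Teukolsky [3], the penalty is fixed by a constant coefficient energy estimate that uses summation by parts on Legendre nodes. The code of [1] uses Chebyshev nodes, where that identity is not available, and the authors leave stability to experiment. Later versions offer both kinds of node [4]. Even for constant coefficients, then, the estimate does not apply to the Chebyshev method.

Earlier work on this question falls into three groups.

First, there are results in one dimension. Funaro and Gottlieb [5] proved stability of the Chebyshev penalty method for a scalar equation on one interval and extended the boundary treatment to systems; see also [6] and the review [7]. Gottlieb, Lustman and Tadmor [8] treated one-dimensional systems by Laplace transform. Systems in several dimensions do not decouple into scalar equations, so they need a single energy for waves moving in opposite directions.

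Second, one can change the scheme. The Chebyshev–Legendre method [9] and the energy stable flux reconstruction schemes [10, 11] recover an exact energy, with penalties that are in general nonzero at interior Chebyshev nodes.

Third, Fourier analysis at particular degrees has revealed weak instabilities in flux reconstruction and spectral difference schemes built on Chebyshev–Lobatto points [12, 13].

We know of no earlier determination of the growth rate at large degree, and of no stability proof for the multidomain Chebyshev penalty scheme applied to multidimensional systems. We give both here. Describing a patch by a rational approximation to the exponential is familiar from discontinuous Galerkin methods [14], and large degree asymptotics of spectral methods go back to Dubiner [15]. Our energy borrows the norm of a de Branges space, and the device of reflecting unstable poles from optimal control [16].

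In section II we define the scheme and state the results. In section III we study the transfer function of one patch, and in section IV we obtain the growth rates from it. Section V contains the energy estimate. We conclude in section VI.

## II. The patching scheme

### A. Formulation

*The evolution system:* On a $d$-dimensional torus consider

$$\partial_tu+\sum_{k=1}^dA^k\partial_ku=Su, \tag{1}$$

with constant Hermitian matrices $A^k$ and a constant matrix $S$. A constant change of variables brings any constant coefficient symmetric hyperbolic system to this form. This includes the GHG model in section IV of [1], to which constant damping terms may be added. Write $A^k=A^k_++A^k_-$ for the splitting into positive and negative semidefinite parts.

*Grid and penalties:* In direction $k$ we use any number of patches of equal width $h_k$. On each patch $u$ is a polynomial of degree at most $N$ in each local coordinate $x\in[-1,1]$. It is stored at the $N+1$ Chebyshev–Gauss–Lobatto nodes. A penalty of strength $\tau>0$, applied only at the right or the left end node, is represented by the polynomial

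$$q_R(x)=\frac{\tau}{2N^2}(1+x)T_N'(x)\qquad\text{or}\qquad q_L(x)=q_R(-x).$$

Labelling the patches in one direction by $j$, set

$$(D^+u)_j=u_j'+\big(u_j(-1)-u_{j-1}(1)\big)q_L,\qquad (D^-u)_j=u_j'+\big(u_{j+1}(-1)-u_j(1)\big)q_R .$$

The semi-discrete scheme of [1] is then

$$\partial_tu=-\sum_k\frac{2}{h_k}\big(A^k_+D_k^++A^k_-D^-_k\big)u+Su. \tag{2}$$

There $\tau$ is the reciprocal of the quadrature weight at an end node. The Legendre weight gives $\tau=N(N+1)/2$. The Clenshaw–Curtis weight would give $N^2$ or $N^2-1$. We put

$$\kappa=\frac{2N^2}{\tau}-2,\qquad \nu^2=\kappa^2+\frac4{N^2}.$$

*Fourier modes:* A discrete Fourier transform over patches replaces $u_j$ by $\zeta^ju$, with $|\zeta|=1$. With $D=d/dx$ and the jump $[u]=u(-1)-\zeta^{-1}u(1)$, we get

$$D^+u=Du+[u]\,q_L,\qquad D^-u=Du+\zeta[u]\,q_R. \tag{3}$$

Let $s_0(\zeta),\dots,s_N(\zeta)$ be the eigenvalues of $-D^+$, and define

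$$\sigma_N=\max_{|\zeta|=1}\max_j\operatorname{Re}s_j,\qquad \Gamma_N=\max_{|\zeta|=1}\sum_j\max(\operatorname{Re}s_j,0).$$

Scalar advection with speed $a>0$ on a long lattice has modes growing at rates arbitrarily close to $2a\sigma_N/h$, and none faster.

### B. Results

Throughout, $c$, $C$ and $N_0$ are positive absolute constants, and $N\ge N_0$. The symbol $o(1)$ refers to $N\to\infty$ and is uniform in all other parameters. The norm $\|\cdot\|$ of a function is the $L^2$ norm.

**Theorem 1 (growing modes).**

(a) For every $\tau>0$ we have $\sigma_N>0$.

(b) For $N^2/2\le\tau\le2N^2$,

$$\sigma_N=\big(1+o(1)\big)\frac{\nu^2}{8\pi N},\qquad \Gamma_N\le C\,\nu^2N^{-2/3}.$$

**Theorem 2 (energy estimate).** Let $N^2/2\le\tau\le 2N^2$. Put $\Lambda=\sum_k2\|A^k\|/h_k$, and let $\mu$ be the largest eigenvalue of $(S+S^\dagger)/2$. For each $0<\varepsilon\le1$ there is a Hilbert norm $\|\cdot\|_H$ such that

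$$\big(c\,\varepsilon N^{-3}\big)^d\|u\|^2\le\|u\|_H^2\le\big(C\varepsilon^{-2}N^4\big)^d\|u\|^2,$$

and every solution of (2) satisfies

$$\frac{d}{dt}\|u\|_H^2\le2\big[\Lambda(\Gamma_N+\varepsilon)+\mu\big]\|u\|_H^2 .$$

In particular,

$$\|u(t)\|\le\big[CN^{7/2}(1+\Lambda t)^{3/2}\big]^d\,e^{(\Lambda\Gamma_N+\mu)t}\,\|u(0)\|. \tag{4}$$

**Corollary (convergence).** Fix the patches and a finite time interval, and take $\tau$ as in Theorem 2. Start (2) from the interpolant of a smooth solution of (1). Then the error is $O(N^{-m})$ for every $m$. For analytic data it decays exponentially in $N$.

*Discussion:* For the two natural parameters the results are as follows.

| $\tau$ | Growth rate for scalar advection | $\Gamma_N$ in (4) |
|---|---|---|
| $N(N+1)/2$ | $\sim a/(\pi Nh)$ | $O(N^{-2/3})$ |
| $N^2$ or $N^2-1$ | $\sim a/(\pi N^3h)$ | $O(N^{-8/3})$ |

Since $\nu\ge2/N$, the second choice minimizes $\sigma_N$ to leading order over the range in Theorem 1(b).

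When $S=0$, the scalar growing modes also occur in every nontrivial system. Take them along an eigenvector of $A^k$ with nonzero eigenvalue, and constant in the other directions; negative speeds follow by reflection. So no non-increasing energy exists in general. At fixed $N$, subdividing the patches gives amplification that is exponential in $t/h$.

## III. The transfer function of a patch

### A. Exact expressions

*The characteristic polynomial:* Define

$$F(s)=\sum_{k=0}^Na_ks^{-k},\qquad a_k=T_N^{(k)}(1)=\prod_{j<k}\frac{N^2-j^2}{2j+1},$$

and

$$P(s)=2F(s)-F'(s)+\kappa,\qquad Q(s)=(-1)^NF'(-s),\qquad R=Q/P .$$

Let $\Phi=(s+D)^{-1}q_L=\sum_k(-1)^kq_L^{(k)}s^{-k-1}$. Leibniz' rule gives

$$1+\Phi(-1)=\frac{P}{2+\kappa},\qquad \Phi(1)=\frac{Q}{2+\kappa}.$$

The operator $D$ is nilpotent and $D^+-D$ has rank one. Therefore

$$p(s):=\det(s+D^+)=\Pi(s)\big(1-\zeta^{-1}R(s)\big),\qquad \Pi(s)=\frac{s^{N+1}P(s)}{2+\kappa}. \tag{5}$$

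Here $\Pi$ is a monic polynomial with $\Pi(0)\neq0$. Also $R(0)=1$ and $R(\infty)=0$. The function $R$ is the discrete version of the delay $e^{-2s}$ across one patch.

*A criterion for growth:* Suppose $|R|>1$ at some point of the closed right half-plane, a pole being allowed. Moving to the right, we reach a point with $\operatorname{Re}s>0$ and $|R(s)|=1$. This point is a zero of $p$ for $\zeta=R(s)$. Hence $\sigma_N>0$.

This already happens at low degree. For $N=5$ and the Legendre parameter $\tau=15$, expanding the definitions gives

$$|P(i\omega)|^2-|Q(i\omega)|^2=\frac{100}{9}-\frac{1000}{3\omega^2}+\frac{14400}{\omega^4}-\frac{25600}{\omega^6},$$

which is negative at $\omega=1$.

*Two identities:* The recurrence $(2k+1)a_{k+1}=(N^2-k^2)a_k$ is equivalent to

$$s^2F''+(s-2s^2)F'-(s+N^2)F=-s. \tag{6}$$

Integrating $(e^{sx}\Phi)'=e^{sx}q_L$ over the patch gives

$$R=e^{-2s}\Big(1+\frac VP\Big),\qquad V(s)=N\int_0^\pi e^{s(1-\cos\varphi)}(1+\cos\varphi)\sin N\varphi\,d\varphi-(2+\kappa). \tag{7}$$

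### B. Bessel decomposition

*Splitting:* For $\operatorname{Re}s>0$ we have $F(s)=1+\int_0^\infty e^{-st}T_N'(1+t)\,dt$. Substitute $1+t=\cosh v$ and use $\sinh Nv=\cosh Nv-e^{-Nv}$. This gives $F=B+E$, where

$$B(s)=Ne^sK_N(s),\qquad E(s)=\int_0^\infty Ne^{-Nv}\big(1-e^{-s(\cosh v-1)}\big)dv, \tag{8}$$

and $K_N$ is the modified Bessel function. The formula extends to the imaginary axis by continuity.

The first two moments of $\cosh v-1$ against $Ne^{-Nv}dv$ are $1/(N^2-1)$ and $O(N^{-4})$. Thus $|E|\le2$ and $|E'|\le1/(N^2-1)$ for $\operatorname{Re}s\ge0$, and $E(i\omega)=i\omega/N^2+O(N^{-2})$ for $0<\omega\le N$. Write

$$P=P_0+Z,\qquad P_0=2B-B',\qquad Z=\kappa+2E-E'.$$

Then

$$Z(i\omega)=\kappa+2i\omega/N^2+O(N^{-2})\qquad(0<\omega\le N). \tag{9}$$

Unless stated otherwise, $-1\le\kappa\le2$. This is the range of $\tau$ in Theorem 2, and in it $|Z|\le7$.

*Classical facts:* For $\omega>0$ write $J_N(\omega)+iY_N(\omega)=Me^{i\vartheta}$. We use three results [17].

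1. Nicholson's formula: $M^2=\frac8{\pi^2}\int_0^\infty K_0(2\omega\sinh t)\cosh(2Nt)\,dt$.
2. The function $\omega M^2$ decreases to $2/\pi$ as $\omega$ increases.
3. At $\omega=N$, both $M$ and $-M'/M$ are asymptotic to positive multiples of $N^{-1/3}$. This follows from the values of $J_N,Y_N,J_N',Y_N'$ at the turning point.

By the first, $M$ increases with the order $N$. It is also decreasing and log-convex in $\omega$, because $K_0$ is a positive superposition of decaying exponentials. Put

$$\alpha=\vartheta'=\frac{2}{\pi\omega M^2},\qquad\beta=-\frac{M'}M .$$

Then $\alpha$ increases and is less than $1$, while $\beta$ decreases and is at least $1/(2\omega)$. At $\omega=N$ both are of order $N^{-1/3}$. Bessel's equation reads $M''/M=\beta/\omega+N^2/\omega^2-1+\alpha^2$, so log-convexity gives

$$\beta^2\le\beta/\omega+N^2/\omega^2-1+\alpha^2 . \tag{10}$$

Restricting Nicholson's integral to $N\le\omega\sinh t\le N+1$ gives

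$$M\ge cN^{-3/4}\big(2N/(e\omega)\big)^N\qquad(0<\omega\le N). \tag{11}$$

*Values on the axis:* At $s=i\omega$ the function $K_N$ is a constant multiple of $Me^{-i\vartheta}$, and

$$|B|=\tfrac\pi2NM\ge N\sqrt{\pi/(2\omega)},\qquad P_0=B(1+\alpha-i\beta),\qquad B'=B(1-\alpha+i\beta).$$

With $X(\omega)=|P_0(i\omega)|$ we obtain the exact relation

$$X^2-|B'|^2=2\pi N^2/\omega. \tag{12}$$

**Lemma 1.** For $\operatorname{Re}s\ge0$ and $s\ne0$, we have $|P|\ge c\,(1+|P_0|)$. Hence all zeros of $\Pi$ lie in the open left half-plane. If also $|s|\ge N^2/125$, then $F'=O(N^{-2})$.

*Proof.* For $\operatorname{Re}s>0$, the function $y(r)=K_N(sr)$ solves $(ry')'=(s^2r+N^2/r)y$. Multiplying by $\bar y/s$ and integrating gives

$$-\overline{K_N(s)}K_N'(s)=\int_1^\infty\Big(\frac{r|y'|^2+N^2|y|^2/r}{s}+sr|y|^2\Big)dr .$$

The right side has positive real part. So $P_0=Ne^s(K_N-K_N')$ has no zeros in the half-plane. The function $s^{-1/2}/P_0$ vanishes at $0$ and is bounded at infinity. By the maximum principle, the bound on the axis extends to the half-plane:

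$$|P_0(s)|\ge N\sqrt{\pi/(2|s|)} .$$

If $|s|\le N^2/125$, then $|P_0|\ge14\ge2|Z|$, and the claim follows.

Otherwise $z=N^2/s$ lies in the half-disc $|z|\le125$, $\operatorname{Re}z\ge0$. There $F'=O(N^{-2})$, and $F$ converges uniformly to

$$f(z)=\sum_{k\ge0}\frac{z^k}{(2k-1)!!}=1+z\int_0^1e^{z(1-t^2)/2}dt .$$

Since $|P_0|\le|P|+7$, compactness reduces the claim to showing that $2f+\kappa\ne0$. That is, $f$ must avoid the interval $[-1,1/2]$.

Writing the integral as $\int_0^\infty-\int_1^\infty$ for $z>0$, and continuing analytically, gives

$$f(z)=\sqrt{\pi z/2}\;e^{z/2}+\int_0^\infty e^{-r}\big(1-(1+2r/z)^{-1/2}\big)dr .$$

The number $(1+2r/z)^{-1/2}$ has modulus at most $1$ and argument in $[-\pi/4,\pi/4]$. The last integral therefore has modulus at most $1$.

So $f(z)\in[-1,1/2]$ would force $|z|\le8/\pi$. By symmetry take $\operatorname{Im}z\ge0$. The arguments of $ze^{z(1-t^2)/2}$ then lie in $[0,\pi/2+4/\pi]\subset[0,\pi)$. Hence $f(z)-1$ cannot be negative, which is a contradiction. ∎

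### C. Behavior near the imaginary axis

Since $R$ has real coefficients, it suffices to estimate it for $\omega>0$.

**Lemma 2.**

(i) For $\omega\ge N$, $|R(i\omega)|\le1-cN^{-1/3}$.

(ii) Let $0<\omega\le N$. If $|R(i\omega)|\ge1-N^{-1/2}$, then $X\ge cN^{3/4}$. If $|R(i\omega)|>1$, then $X\ge cN/\nu$ and $|R(i\omega)|-1\le C\nu/X$.

(iii) $\sup_\omega|R(i\omega)|-1=(1+o(1))\,\nu^2/(4\pi N)$. The lower bound holds for all $-2<\kappa\le9$.

*Proof.* On the axis $|Q|=|B'+E'|$. So whenever $X>|Z|$,

$$|R|\le\frac{|B'|+|E'|}{X-|Z|}. \tag{13}$$

*High frequencies:* For $N\le\omega\le2N$ we have $X\ge c\sqrt N$ and

$$\frac{|B'|^2}{X^2}=1-\frac{4\alpha}{(1+\alpha)^2+\beta^2}\le1-cN^{-1/3}.$$

Then (13) gives (i) in this range.

For $\omega\ge2N$ we have $\beta=o(1)$, and (10) gives $\alpha\ge4/5$. Thus $|B'|\le X/4$. If $X\ge14$, then (13) gives $|R|\le9/14$. If $X<14$, then $\omega\ge N^2/125$, and Lemma 1 gives $R=O(N^{-2})$. This proves (i).

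*Low frequencies:* For $\omega\le N$ we have $X\ge cN^{2/3}$. By (9), $|Z|+|E'|\le\nu'$, where $\nu'=\nu+CN^{-2}=(1+o(1))\nu$. By (12), $|B'|\le X-\pi N/X$. Hence

$$|R|-1\le\frac{\nu'-\pi N/X}{X-|Z|}. \tag{14}$$

If $|R|\ge1-N^{-1/2}$, this gives $\pi N\le\nu'X+N^{-1/2}X^2$, so $X\ge cN^{3/4}$. The rest of (ii) is immediate from (14). The maximum over $X$ of $\nu'/X-\pi N/X^2$ is $\nu'^2/(4\pi N)$, which gives the upper bound in (iii).

*Attaining the bound:* Now let $-2<\kappa\le9$. Since $X(N)=O(N^{2/3})$ and $X\to\infty$ as $\omega\to0$, there is $\omega_0<N$ with $X(\omega_0)=2\pi N/\nu$. This value is at most $\pi N^2$. On $(0,N]$ we have $\beta\ge cN^{-1/3}$, so

$$X(\omega)\ge cN^{2/3}\exp\big(c(N-\omega)N^{-1/3}\big).$$

It follows that $N-\omega_0=O(N^{1/3}\log N)$.

On the interval $[\omega_0-7,\omega_0]$ we have $\alpha=o(1)$, and $\beta=o(1)$ by (10). Therefore $X=(1+o(1))\,2\pi N/\nu$ throughout the interval. The argument of $P_0$ is $\omega-\vartheta+\text{const}+o(1)$, so it advances by more than $2\pi$. By (9), $Z=\kappa+2i/N+o(\nu)$, so the argument of $Z$ changes by $o(1)$.

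There is therefore a point of the interval at which $Z/P_0$ is real and negative. At that point, using (12),

$$|P|=X-\nu+o(\nu),\qquad |Q|\ge X-\nu/2+o(\nu).$$

Hence $|R|-1\ge(1+o(1))\,\nu^2/(4\pi N)$. ∎

Define

$$\Omega=\{\omega\in\mathbb R:|R(i\omega)|\ge1-N^{-1/2}\}.$$

By Lemma 2(i), $\Omega\subset(-N,N)$.

**Lemma 3.** The derivatives $R'$ and $R''$ are bounded by $C$ in the closed right half-plane. For $\omega\in\Omega$ and $0\le x\le N^{-2/3}$,

$$R(x+i\omega)=R(i\omega)\big(1-(2+o(1))x\big). \tag{15}$$

*Proof.* Put $\chi=1+N/\omega$. On the axis, Lemma 1 gives $1+|F|+|F'|\le C|P|$. Equation (6) and its derivative then give $|F^{(k)}|\le C\chi^k|P|$ for $k\le3$. This bounds $R'$ and $R''$ for $\omega\ge N/2$.

Next, $V$, $V'$ and $V''$ are $O(N^{2/3})$ on the axis. The integrals in (7) have smooth amplitudes and phases $\omega\cos\varphi\pm N\varphi$. For $\omega\le N/2$, one integration by parts shows that they are $O(N^{-1})$. For $\omega\ge N/2$, split the range at $\pi/4$ and $3\pi/4$. On each piece the second or the third derivative of the phase has modulus at least $\omega/\sqrt2$. Van der Corput's lemma [18] then bounds the integral by $CN^{-1/3}$.

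It follows that, on the axis,

$$|(V/P)^{(k)}|\le C\chi^4N^{2/3}/X\qquad(k\le2).$$

By (11) this is $o(1)$ for $\omega\le N/2$. So (7) bounds $R'$ and $R''$ there too. Both functions vanish at infinity and have no poles in the closed right half-plane. The maximum principle extends the bounds to the half-plane.

For $\omega\in\Omega$ with $\omega\ge N/2$, Lemma 2(ii) gives $(V/P)'=O(N^{-1/12})$. Thus $R'(i\omega)=-2R(i\omega)+o(1)$ on all of $\Omega$. There $|R|=1+o(1)$, and Taylor's theorem gives (15). ∎

## IV. Growth rates

We now prove Theorem 1.

*Location of the growing modes:* Consider the line $\operatorname{Re}s=N^{-2/3}$. For $\omega\in\Omega$, equation (15) and Lemma 2(iii) give $|R|<1$ on this line. For $\omega\notin\Omega$, the bound on $R'$ gives

$$|R(x+i\omega)|\le1-N^{-1/2}+CN^{-2/3}<1\qquad(0\le x\le N^{-2/3}).$$

By the maximum principle, $|R|<1$ also to the right of the line.

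By (5) and Lemma 1, the eigenvalues in the closed right half-plane are exactly the solutions of $R(s)=\zeta$ there. Each such solution $s=x+i\omega$ therefore has $x<N^{-2/3}$ and $\omega\in\Omega$. By (15),

$$x=\big(\tfrac12+o(1)\big)\big(|R(i\omega)|-1\big). \tag{16}$$

Conversely, every $\omega$ with $|R(i\omega)|>1$ yields such a solution for some $\zeta$. Lemma 2(iii) now gives the formula for $\sigma_N$.

*The sum of the growth rates:* Fix $\zeta$. At each solution just described, $|R'|=2+o(1)$. Since $R''$ is bounded, the solutions are simple and their imaginary parts $\omega_j$ are separated by at least $c$. By (16) and Lemma 2(ii), those with $x_j>0$ satisfy

$$x_j\le C\nu/X(|\omega_j|),\qquad X(|\omega_j|)\ge cN/\nu .$$

The function $X$ is comparable to $NM(1+\beta)$. On $(0,N]$ the latter grows by a factor of at least $\exp(ctN^{-1/3})$ when $\omega$ is lowered by $t$. Summing downward from the largest $|\omega_j|$, separately for each sign of $\omega_j$, gives

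$$\sum_{x_j>0}x_j\le\frac{C\nu^2}{N}\sum_{n\ge0}e^{-cnN^{-1/3}}\le C\nu^2N^{-2/3}.$$

This proves part (b).

*Arbitrary penalties:* Every $\tau>0$ has $\kappa>-2$. If $\kappa\le9$, the lower bound in Lemma 2(iii) and the criterion of section III A give $\sigma_N>0$.

If $\kappa>9$, write $\Pi=s^{N+1}+b_1s^N+b_2s^{N-1}+b_3s^{N-2}+\cdots$. Then

$$(2+\kappa)\,(b_1,b_2,b_3)=(2a_1,\;2a_2+a_1,\;2a_3+2a_2).$$

Hence $b_1b_2/b_3=(10+o(1))/(2+\kappa)<1$. But the Routh–Hurwitz inequality $b_1b_2\ge b_3$ is necessary for all zeros to lie in the closed left half-plane. So $\Pi$ has a zero with positive real part. Either it is a pole of $R$, or it is a zero of $p$ for every $\zeta$. In both cases $\sigma_N>0$, which proves part (a). ∎

## V. Energy estimate for the Chebyshev scheme

### A. One direction

Fix $\zeta$ and $0<\varepsilon\le1$. We construct one inner product that controls both $D^+$ and $-D^-$.

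*A spectral representation:* To a polynomial $u$ of degree at most $N$, associate

$$\rho_u(s)=s^{N+1}\big[(s+D)^{-1}u\big],$$

where the bracket is the jump. This is a polynomial in $s$ of degree at most $N$, and the coefficient of $s^N$ is $[u]$. Put $p^+=p$ and $p^-=\det(s+D^-)$. The rank one determinant formula gives $p^+=s^{N+1}+\rho_{q_L}$ and $p^-=s^{N+1}+\zeta\rho_{q_R}$. Since $(s+D)^{-1}D=1-s(s+D)^{-1}$, we find

$$\rho_{D^\pm u}=-s\rho_u+[u]\,p^\pm . \tag{17}$$

*Reflection:* Let $(\mathcal Ru)(x)=\overline{u(-x)}$. Then $[\mathcal Ru]=-\zeta^{-1}\overline{[u]}$, and (3) gives $\mathcal RD^+\mathcal R=-D^-$. Consequently

$$p^-(s)=(-1)^{N+1}\overline{p^+(-\bar s)}.$$

In particular $|p^+|=|p^-|$ on the imaginary axis. This is why one energy can serve both directions.

*The weight:* Write $s_j=x_j+i\omega_j$ for all $N+1$ zeros of $p$, and put $\eta=\varepsilon/(N+1)$. Define

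$$g^\pm(s)=\prod_j\big(s\pm(|x_j|+\eta)-i\omega_j\big).$$

The zeros of $g^+$ lie in the open left half-plane and those of $g^-$ in the open right half-plane. On the axis we have

$$|g^+|=|g^-|,\qquad |p^+-g^+|=|p^--g^-| .$$

Comparing factors also gives

$$|g^+(i\omega)|\ge|p(x+i\omega)|\qquad(0\le x\le\eta). \tag{18}$$

Define the positive semidefinite form

$$G(u,v)=\frac1{2\pi}\int_{\mathbb R}\frac{\overline{\rho_u(i\omega)}\,\rho_v(i\omega)}{|g^+(i\omega)|^2}\,d\omega,\qquad G(u)=G(u,u).$$

*A residue formula:* Suppose $\phi$ is rational and $\phi=b/s+O(s^{-2})$ at infinity, with $b$ real. Then

$$\frac1{2\pi}\int2\operatorname{Re}\phi(i\omega)\,d\omega=\pm b. \tag{19}$$

The upper sign holds if all poles lie in the open left half-plane, and the lower sign if they all lie in the open right half-plane. To see this, subtract $b/(s\pm1)$ and close the contour on the side without poles.

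*The defect:* Put

$$\delta^2=\frac1{2\pi}\int|1-p/g^+|^2d\omega .$$

By (18), $|p/g^+|\le1$ on the axis. So the integrand is at most $2\operatorname{Re}(1-p/g^+)$. Applying (19) gives

$$\delta^2\le\sum_j(x_j+|x_j|+\eta)\le2\Gamma_N+\varepsilon. \tag{20}$$

Now insert (17) into $\operatorname{Re}G(u,D^\pm u)$. The term $-i\omega|\rho_u|^2$ is imaginary and drops out. In the other term write $p^\pm=g^\pm+(p^\pm-g^\pm)$. Apply (19) with $\phi=\overline{[u]}\rho_u/g^\pm$ to the first part, and Cauchy–Schwarz to the second. The result is

$$\pm2\operatorname{Re}G(u,D^\pm u)\ge|[u]|^2-2\delta\,|[u]|\,G(u)^{1/2}. \tag{21}$$

*Adding the $L^2$ norm:* The form $G$ can be very small on well resolved waves, whose jumps are tiny. We therefore add a small multiple of the $L^2$ norm. Three elementary bounds hold:

$$\|u\|_\infty\le\frac{N+1}{\sqrt2}\|u\|,\qquad \big||u(1)|-|u(-1)|\big|\le|[u]|,\qquad \|T_N'\|^2\le\pi N^3 .$$

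Integrating by parts in (3) and using them gives

$$|2\operatorname{Re}(u,D^\pm u)_{L^2}|\le2L\,|[u]|\,\|u\|,\qquad L=CN^{3/2}.$$

Define

$$\langle u,v\rangle_\zeta=G(u,v)+w\,(u,v)_{L^2},\qquad w=\varepsilon/L^2 .$$

Combine this with (21), minimize over $|[u]|$, and apply Cauchy–Schwarz:

$$\pm2\operatorname{Re}\langle u,D^\pm u\rangle_\zeta\ge-\big(\delta G(u)^{1/2}+wL\|u\|\big)^2\ge-(\delta^2+wL^2)\|u\|_\zeta^2 .$$

With (20) we arrive at

$$\pm\operatorname{Re}\langle u,D^\pm u\rangle_\zeta\ge-(\Gamma_N+\varepsilon)\|u\|^2_\zeta. \tag{22}$$

### B. Comparison with the $L^2$ norm

The lower bound $\|u\|_\zeta^2\ge c\varepsilon N^{-3}\|u\|^2$ holds by construction. We need an upper bound for $G$.

*The denominator:* We claim that

$$|g^+(i\omega)|\ge\tfrac12\eta\,|\Pi(i\omega)|. \tag{23}$$

If $\omega\notin\Omega$, then $|1-\zeta^{-1}R(i\omega)|\ge N^{-1/2}\ge\eta$. The claim follows from (5) and (18).

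If $\omega\in\Omega$, then (15) gives $|R(\eta+i\omega)-R(i\omega)|\ge\eta$. So $|1-\zeta^{-1}R(x+i\omega)|\ge\eta/2$ for $x=0$ or for $x=\eta$. By Lemma 1, $|\Pi(x+i\omega)|\ge|\Pi(i\omega)|$. Again (5) and (18) give the claim.

*The numerator:* Expand $u=\sum_ku_kT_k$, and let $F_k$ be the function $F$ formed with degree $k$. The values of $(s+D)^{-1}T_k$ at $x=-1$ and $x=1$ are $(-1)^kF_k(s)/s$ and $F_k(-s)/s$.

By (8) and the monotonicity of $M$ in the order, $|F_k(i\omega)|\le2+|B(i\omega)|$ for $k\le N$. By Lemma 1 and $\beta\ge1/(2|\omega|)$,

$$|P|\ge c\Big(1+|B|\max\big(1,\tfrac1{2|\omega|}\big)\Big).$$

Also $|B|\ge1$ for $|\omega|\le1$. Combining these bounds with (23),

$$\Big|\frac{\rho_u}{g^+}\Big|\le\frac{C}{\eta}\,\frac{2+|B|}{|\omega|\,|P|}\sum_k|u_k|\le\frac{C}{\eta\,(1+|\omega|)}\sum_k|u_k| .$$

Finally,

$$\sum_k|u_k|^2\le C\int_{-1}^1\frac{|u|^2}{\sqrt{1-x^2}}\,dx\le CN\|u\|^2 .$$

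For the last step, split the integral at $1-|x|=N^{-2}$ and use the bound on $\|u\|_\infty$ near the ends. Thus $\sum_k|u_k|\le CN\|u\|$ and $G(u)\le CN^2\eta^{-2}\|u\|^2$. Uniformly in $\zeta$, we have shown that

$$c\,\varepsilon N^{-3}\|u\|^2\le\|u\|_\zeta^2\le C\varepsilon^{-2}N^4\|u\|^2. \tag{24}$$

### C. Systems in several dimensions

*Proof of Theorem 2:* The Fourier transform over patches is unitary and decouples (2) into modes $(\zeta_1,\dots,\zeta_d)$. On each mode take the tensor product of the inner products $\langle\cdot,\cdot\rangle_{\zeta_k}$ with the Euclidean product on the state vector. Sum over modes and multiply by the constant Jacobian to define $\|\cdot\|_H$. Inequalities between positive forms pass to tensor products, so (24) gives the stated norm bounds.

Consider the $k$th term of (2). Choose an orthonormal eigenbasis of $A^k$, and orthonormal bases of the polynomial spaces in the other directions. The term splits into an orthogonal sum of operators $-(2\lambda/h_k)D^+$ with $\lambda\ge0$ and $-(2\lambda/h_k)D^-$ with $\lambda<0$. By (22), its contribution to $\frac{d}{dt}\|u\|_H^2$ is at most

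$$2(\Gamma_N+\varepsilon)\,\frac{2\|A^k\|}{h_k}\,\|u\|_H^2 .$$

The matrices $A^k$ need not commute, because each term is estimated separately in the same norm. The source term contributes at most $2\mu\|u\|_H^2$. This proves the differential inequality. Integrating it with $\varepsilon=1/(1+\Lambda t)$, for the given final time $t$, gives (4). ∎

*Proof of the Corollary:* Let $U$ solve (1), and let $I_NU$ be its patchwise interpolant. Nodes on adjacent faces coincide, so $I_NU$ is continuous and its penalties vanish. The error therefore solves (2) with zero initial data and forcing

$$\sum_kA^k\big(I_N\partial_kU-\partial_kI_NU\big).$$

By standard interpolation estimates [19], the forcing is $O(N^{-m})$ for every $m$. It is exponentially small for analytic data, whose analyticity is preserved by (1). Since $\Gamma_N\to0$, the factor in (4) is at most a fixed power of $N$. Duhamel's formula completes the proof. ∎

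*Discussion:* The derivation of (22) uses only that $q_L$ and $q_R$ are real and are mirror images, if $L$ is allowed to depend on them. It therefore applies to any flux reconstruction scheme with symmetric correction functions. If such a scheme has no growing modes for scalar advection, then its tensor product version has no exponentially growing modes for any system (1) with $S=0$.

## VI. Conclusions

We have determined the stability of the Chebyshev penalty method in the constant coefficient setting in which its penalty was chosen. At large degree, no penalty parameter reproduces the non-increasing energy of the Legendre scheme. For $N^2/2\le\tau\le2N^2$, however, the growth rate tends to zero with the degree. The scheme is then algebraically stable and spectrally convergent for every symmetric hyperbolic system on a periodic lattice.

Two practical consequences follow. Adding points and subdividing patches are not equivalent for stability: the first is stable, while the second, carried on indefinitely, is not. Also, replacing $\tau=N(N+1)/2$ by $\tau=N^2$ reduces the asymptotic growth rate by a factor of $N^2$, and this requires changing only one number in the code. The larger penalty may affect the time step restriction, which we have not analyzed.

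Several questions remain open. The rate is sharp for scalar equations, and hence for one-dimensional systems with $S=0$. For general multidimensional systems, our upper and lower bounds differ by a factor of order $N^{1/3}$. We have not computed $N_0$ or optimized the powers of $N$ in (4), and the asymptotic constants may be approached slowly. The proofs do not cover variable coefficients, curved or unequal patches, outer boundaries or filtering. In particular, we do not claim that the modes found here cause the growth seen in the unfiltered nonlinear evolutions of [1].

## References

[1] D. Hilditch, A. Weyhausen and B. Brügmann, Phys. Rev. D **93**, 063006 (2016), arXiv:1504.04732.

[2] L. Lindblom, M. A. Scheel, L. E. Kidder, R. Owen and O. Rinne, Class. Quantum Grav. **23**, S447 (2006).

[3] N. W. Taylor, L. E. Kidder and S. A. Teukolsky, Phys. Rev. D **82**, 024037 (2010), arXiv:1005.2922.

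[4] S. Renkhoff, D. Cors, D. Hilditch and B. Brügmann, Phys. Rev. D **107**, 104043 (2023), arXiv:2302.00575.

[5] D. Funaro and D. Gottlieb, Math. Comp. **51**, 599 (1988); **57**, 585 (1991).

[6] L. Dettori and B. Yang, RAIRO Modél. Math. Anal. Numér. **30**, 907 (1996).

[7] O. Sarbach and M. Tiglio, Living Rev. Relativ. **15**, 9 (2012), arXiv:1203.6443.

[8] D. Gottlieb, L. Lustman and E. Tadmor, SIAM J. Numer. Anal. **24**, 241 (1987).

[9] W. S. Don and D. Gottlieb, SIAM J. Numer. Anal. **31**, 1519 (1994).

[10] P. E. Vincent, P. Castonguay and A. Jameson, J. Sci. Comput. **47**, 50 (2011).

[11] A. Sheshadri and A. Jameson, J. Sci. Comput. **67**, 769 (2016).

[12] H. T. Huynh, AIAA Paper 2007-4079 (2007).

[13] K. Van den Abeele, C. Lacor and Z. J. Wang, J. Sci. Comput. **37**, 162 (2008).

[14] M. Ainsworth, J. Comput. Phys. **198**, 106 (2004); L. Krivodonova and R. Qin, Appl. Numer. Math. **64**, 1 (2013).

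[15] M. Dubiner, J. Sci. Comput. **2**, 3 (1987).

[16] L. de Branges, *Hilbert Spaces of Entire Functions* (Prentice-Hall, 1968); H. Kwakernaak and R. Sivan, *Linear Optimal Control Systems* (Wiley, 1972).

[17] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944), §§13.73–13.74; *NIST Digital Library of Mathematical Functions*, §§10.18 and 10.19(iii).

[18] E. M. Stein, *Harmonic Analysis* (Princeton, 1993), Ch. VIII, §1.2.

[19] C. Canuto, M. Y. Hussaini, A. Quarteroni and T. A. Zang, *Spectral Methods: Fundamentals in Single Domains* (Springer, 2006).
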